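# A Short Convergence Proof for Randomized Interior Point Methods on Tall/Wide Linear Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interior point methods (IPMs) for linear programming spend most of their time on one linear system per iteration. For programs with $n$ variables and far fewer constraints, Chowdhury, Dexter, London, Avron, and Drineas showed that $O(\log n)$ steps of a sketch-preconditioned iterative solver, followed by a cheap correction, preserve the $O(n\log(1/\epsilon))$ iteration bound of the long-step feasible IPM. We prove their theorem from two short lemmas. The error of the solver and the second-order error of the Newton step are treated as a single perturbation of the centering target, after which the step-size analysis reduces to the convexity of a cone. The same lemmas give the $O(n^2\log(1/\epsilon))$ bound for infeasible starting points. Each sketch needs to succeed only with constant probability, whatever the values of $n$ and $\epsilon$.

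## 1 Introduction

Long-step path-following IPMs are a standard way to solve a linear program (LP) together with its dual:

$$\min\{c^\top x:\ Ax=b,\ x\ge 0\},\qquad \max\{b^\top y:\ A^\top y+s=c,\ s\ge 0\}.\tag{1}$$

Throughout, $A\in\mathbb R^{m\times n}$ has rank $m$. These methods maintain a triplet $(x,y,s)$ with $x,s>0$ and drive the *duality measure* $\mu=x^\top s/n$ to zero, while keeping every product $x_is_i$ above a fixed fraction of $\mu$. Each search direction comes from the *normal equations*

$$AD^2A^\top\Delta y=p,\qquad D=X^{1/2}S^{-1/2},\tag{2}$$

where $X=\operatorname{diag}(x)$, $S=\operatorname{diag}(s)$, and $p$ is given in eqn. (8).

For $m\ll n$, Chowdhury et al. [4] precondition eqn. (2) with a random sketch of $AD$ and run a few steps of Conjugate Gradient (CG) or Chebyshev iteration. They then use the same sketch to restore the feasibility lost through the inexact solve. Their main theorem says that this method has the iteration complexity of the exact one. In this paper we give a much shorter proof of that theorem.

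### 1.1 Our contributions

Below, $\sigma$ is the centering parameter, $\mathcal N(\gamma)$ is the usual wide neighborhood of the central path (Section 4), and $\mu_0$ is the initial duality measure.

**Theorem 1.** *Fix $\gamma,\sigma\in(0,1)$ and let $0<\epsilon\le1$. Run the long-step feasible IPM (Algorithm 2) from a point of $\mathcal N(\gamma)$, with sketches of accuracy $\zeta=1/2$ and failure probability $\delta\le 1/20$. Let each call to the solver perform $t=O(\log n)$ steps of CG or Chebyshev iteration, as specified in eqn. (14). Then all iterates are feasible and, with probability at least $1-2\delta\ge0.9$, the algorithm reaches $\mu\le\epsilon\mu_0$ within $O(n\log(1/\epsilon))$ iterations.*

This contains Theorem 1 of [4]. The starting condition and the meaning of convergence are those used in [4, Section 4.1]; for an absolute tolerance, replace $\epsilon$ by $\epsilon/\mu_0$. Our hypotheses are slightly weaker, since [4] takes $\sigma<4/5$ and makes $\delta$ inversely proportional to the number of iterations.

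The proof in [4] has thirteen lemmas, four of them quoted from other sources. Ours consists of Lemma 2, Lemma 3, and the half page that combines them. Three observations account for the difference.

- **The step-size analysis is a convexity statement.** After a step of length $\alpha$, the vector of products $x_is_i$ is exactly a convex combination of its old value and a perturbed target. The perturbation contains both the solver error and the second-order term. When it is small, both vectors lie in the convex cone that defines $\mathcal N(\gamma)$. Centrality, positivity, and two-sided bounds on $\mu$ then follow together, whether or not the iterate is feasible.

- **One polynomial bounds the correction.** CG and Chebyshev iteration each choose a residual polynomial that is optimal in some sense, so each can be compared with $(1-\lambda)^t$. The resulting geometric decay absorbs any polynomial factor in $n$. A trivial bound on the norm of the sketch can therefore replace the second matrix concentration estimate of [4].

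- **Bad sketches cost only time.** The line search never leaves $\mathcal N(\gamma)$ and never increases $\mu$. It suffices that half of the sketches be good, which follows from Markov's inequality.

The only outside facts we use are the textbook characterizations of the two solvers and the subspace embedding property of the sketch, which [4] also takes as given. Both are stated in Section 2. The companion theorem of [4] for infeasible starting points is Theorem 4 below.

### 1.2 Comparison with Related Work

The algorithms and the theorems are due to Chowdhury et al. [4], and the infeasible case first appeared in [5]. The correction that moves the solver error into the complementarity equation was introduced by Monteiro and O'Neal [11]. Preconditioning by sketching goes back to [14, 1].

The feasible analysis in [4] quotes a step-size lemma from [11], an inequality for entrywise products from [17], and separate residual estimates for the two solvers. The infeasible analysis quotes Lemmas 3.5–3.7 and Theorem 2.6 of [11]. We use none of these results. Chowdhury et al. also show that their CG residuals decrease monotonically, and remark that an energy-norm argument would lose a constant factor. We take that route, since the factor is harmless, and we do not reprove the monotonicity.

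Several other analyses concern closely related algorithms. Gondzio [8] treats a feasible long-step method in a two-sided neighborhood, assuming a bound on the error in the complementarity equation. Schork and Gondzio [16] treat inexact potential reduction, and Dexter et al. [7] apply the sketched correction to predictor-corrector methods. We are not aware of an earlier simplification of the proof in [4].

Our ingredients are classical, and our contribution is the way they are combined. The expansion of the products and the orthogonality of the scaled directions come from the analysis of exact IPMs [17, Chapter 5]. Viewing a vector of products as a target, and obtaining positivity by continuity, are familiar from the target-following literature [9, 13]. Polynomial comparison is the standard tool for Krylov methods [15]. The auxiliary point in Appendix A is the usual one for infeasible IPMs; see [18, 11] and [17, Chapter 6]. Counting the iterations on which a random model is accurate is an established technique in unconstrained optimization [3, 2].

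## 2 Notation and Background

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\circ$ for the entrywise product, $\mathbf 1$ for the all-ones vector, $\dagger$ for the pseudoinverse, and $\preceq$ for the positive semidefinite order. Vector inequalities are entrywise. We abbreviate $B=AD$.

**Sketches.** Call $W\in\mathbb R^{n\times w}$ *good* (for $B$) if $Q=BWW^\top B^\top$ satisfies

$$\tfrac34\,BB^\top\preceq Q\preceq\tfrac54\,BB^\top,\qquad\text{and}\qquad \|W\|^2\le 3n.\tag{3}$$

Otherwise call it *bad*. The first condition is what accuracy $\zeta=1/2$ means in [4]. A random sketch has *failure probability* $\delta$ if, for every fixed $B$ of rank $m$, it is bad with probability at most $\delta$.

The sparse embeddings used in [4] have $q$ nonzero entries in each row, all equal to $\pm q^{-1/2}$. Cohen [6] proved that, for $\delta<1/2$ and suitable $w=O(m\log(m/\delta))$ and $q=O(\log(m/\delta))$, they satisfy the first condition with probability at least $1-\delta$. They always satisfy the second, because $\|W\|^2\le\|W\|_F^2=n$. Section 6 treats other sketches.

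**Solvers.** Let $M$ be symmetric with spectrum in an interval $J\subset(0,\infty)$. Apply $t$ steps of CG or Chebyshev iteration to $Mz=d$, starting from zero. The residual is $d-Mz^t=\pi(M)d$ for a polynomial $\pi$ of degree at most $t$ with $\pi(0)=1$. Among all such polynomials, CG minimizes $\|M^{-1/2}\pi(M)d\|$, and Chebyshev iteration minimizes $\max_J|\pi|$; see [15, Chapters 6 and 12].

## 3 Preconditioned Iterative Solver

Preconditioning eqn. (2) symmetrically by $Q$ gives

$$Mz=d,\qquad M=Q^{-1/2}BB^\top Q^{-1/2},\qquad d=Q^{-1/2}p.\tag{4}$$

It is convenient to let the solver also return the correction vector, in scaled form.

> **Algorithm 1** (Preconditioned solver). **Input:** $B$, $p$, $W$, $t$.
>
> 1. Form $BW$ and obtain $Q^{-1/2}$ from its singular value decomposition.
> 2. Starting from zero, apply $t$ steps of CG, or of Chebyshev iteration with $J=[4/5,4/3]$, to eqn. (4). Call the result $z^t$.
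> 3. Return $\Delta y=Q^{-1/2}z^t$ and
>
> $$e=W(BW)^\dagger\,(BB^\top\Delta y-p).\tag{5}$$

Whenever $Q$ is invertible, even if $W$ is bad, we have $(BW)^\dagger=(BW)^\top Q^{-1}$ and hence

$$Be=BB^\top\Delta y-p.\tag{6}$$

**Lemma 2.** *If $W$ is good and $p=Bh$, then $\|e\|\le 2\sqrt n\,3^{-t}\|h\|$.*

*Proof.* By eqn. (3), $\frac34M\preceq I\preceq\frac54M$. So the spectrum of $M$ lies in $J=[4/5,4/3]$, where $|(1-\lambda)^t|\le3^{-t}$. Let $f=Mz^t-d$. Comparing the polynomial of either solver with $(1-\lambda)^t$ gives

$$\|M^{-1/2}f\|\le 3^{-t}\|M^{-1/2}d\|\le3^{-t}\|h\|.$$

The second inequality holds because $d^\top M^{-1}d=h^\top B^\top(BB^\top)^{-1}Bh$, and $B^\top(BB^\top)^{-1}B$ is an orthogonal projection.

Next, $BB^\top\Delta y-p=Q^{1/2}f$, so $e=W(BW)^\top Q^{-1/2}f$. The matrix $(BW)^\top Q^{-1/2}$ has orthonormal columns. Therefore

$$\|e\|\le\|W\|\,\|f\|\le\sqrt{3n}\cdot\sqrt{4/3}\cdot3^{-t}\|h\|.\qquad\blacksquare$$

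## 4 The Feasible IPM algorithm

For $\gamma\in(0,1)$, consider the convex cone

$$\mathcal C=\Big\{u\in\mathbb R^n:\ u>0,\ \ u_i\ge(1-\gamma)\frac{\mathbf 1^\top u}{n}\ \text{ for all } i\Big\}.\tag{7}$$

The neighborhood $\mathcal N(\gamma)$ consists of the triplets with $Ax=b$, $A^\top y+s=c$, $x,s>0$, and $x\circ s\in\mathcal C$.

**The search direction.** The right-hand side of the normal equations is

$$p=Ax-\sigma\mu AS^{-1}\mathbf 1=Bg,\qquad\text{where}\quad g=(XS)^{-1/2}(x\circ s-\sigma\mu\mathbf 1).\tag{8}$$

Given the output of Algorithm 1, the correction vector of [4] is $v=(XS)^{1/2}e$, and the direction is completed by

$$\Delta s=-A^\top\Delta y,\qquad \Delta x=-x+\sigma\mu S^{-1}\mathbf 1-D^2\Delta s-S^{-1}v.\tag{9}$$

Multiplying the formula for $\Delta x$ by $S$ and by $D^{-1}$, respectively, gives

$$s\circ\Delta x+x\circ\Delta s=\sigma\mu\mathbf 1-x\circ s-v,\tag{10}$$

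$$D^{-1}\Delta x+D\Delta s=-g-e.\tag{11}$$

Applying $B$ to eqn. (11) and using eqn. (6), we find $A\Delta x=BB^\top\Delta y-p-Be=0$. Thus both equality constraints hold along the whole line

$$(x(\alpha),y(\alpha),s(\alpha))=(x,y,s)+\alpha(\Delta x,\Delta y,\Delta s),$$

and $\Delta x^\top\Delta s=0$. Write $\mu(\alpha)=x(\alpha)^\top s(\alpha)/n$. Call $\alpha\in[0,1]$ *admissible* if the corresponding point lies in $\mathcal N(\gamma)$.

> **Algorithm 2** (Feasible IPM). **Input:** $A,b,c$; parameters $\gamma,\sigma,\epsilon,t$; a point of $\mathcal N(\gamma)$.
>
> While $\mu>\epsilon\mu_0$:
>
> 1. Draw a fresh sketch $W$. If $Q$ is singular, end this iteration without moving.
> 2. Run Algorithm 1 with $p$ from eqn. (8), and form $\Delta s,\Delta x$ by eqn. (9).
> 3. Take the admissible step $\alpha$ that minimizes $\mu(\alpha)$.

In [4], step 3 is written in two stages: find the largest admissible $\tilde\alpha$, then minimize $\mu(\alpha)$ over $[0,\tilde\alpha]$. Up to ties this is the same rule, because $\Delta x^\top\Delta s=0$ makes $\mu(\alpha)$ affine. The minimum can fail to be attained only if admissible steps approach a point with $\mu=0$. Such a point is optimal, and the algorithm stops there.

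**Running time.** Take $\delta=1/20$ and assume $\operatorname{nnz}(A)\ge n$. Forming and factoring $BW$ costs $O((\operatorname{nnz}(A)+m^3)\log(2m))$. Each solver step costs $O(\operatorname{nnz}(A)+m^2)$, and the line search involves $O(n)$ scalar inequalities of degree at most two. An iteration therefore takes $O((\operatorname{nnz}(A)+m^3)\log n)$ time, as in [4].

### 4.1 Convergence Analysis of Algorithm 2

Set $\theta=\frac12\min\{\gamma\sigma,\,1-\sigma\}$. The next lemma is the entire step-size analysis. It makes no use of feasibility.

**Lemma 3.** *Let $x,s>0$ with $x\circ s\in\mathcal C$, and let $\Delta x,\Delta s,v$ satisfy eqn. (10). Suppose that $\alpha_0\in(0,1]$ and*

$$\|v\|_\infty+\alpha_0\|\Delta x\circ\Delta s\|_\infty\le\theta\mu.\tag{12}$$

*Then, for every $\alpha\in[0,\alpha_0]$,*

$$x(\alpha),s(\alpha)>0,\qquad x(\alpha)\circ s(\alpha)\in\mathcal C,\qquad(1-\alpha)\mu\le\mu(\alpha)\le(1-\theta\alpha)\mu.$$

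*Proof.* By eqn. (10),

$$x(\alpha)\circ s(\alpha)=(1-\alpha)\,x\circ s+\alpha\,\tau(\alpha),\qquad \tau(\alpha)=\sigma\mu\mathbf 1-v+\alpha\,\Delta x\circ\Delta s.\tag{13}$$

By eqn. (12), every entry of $\tau(\alpha)$ lies in $[(\sigma-\theta)\mu,(\sigma+\theta)\mu]$. Since $2\theta\le\gamma\sigma$, we have $\sigma-\theta\ge(1-\gamma)(\sigma+\theta)>0$, and so $\tau(\alpha)\in\mathcal C$. By convexity, $x(\alpha)\circ s(\alpha)\in\mathcal C$.

In particular, no coordinate of $x(\alpha)$ or $s(\alpha)$ vanishes on $[0,\alpha_0]$, so all of them remain positive. The bounds on $\mu(\alpha)$ follow by averaging the entries in eqn. (13), since $\sigma+\theta\le1-\theta$. $\blacksquare$

**Proof of Theorem 1.** Choose

$$\alpha_0=\frac{\theta(1-\gamma)}{6n},\qquad t\ge\log_3\frac{2\sqrt n}{\alpha_0},\qquad K=\Big\lceil\frac{2\ln(1/\epsilon)}{\theta\alpha_0}\Big\rceil.\tag{14}$$

Thus $t=O(\log n)$ suffices, and $K=O(n\log(1/\epsilon))$. The step $\alpha=0$ is always admissible. Hence, whatever the sketches, the iterates stay in $\mathcal N(\gamma)$ and $\mu$ never increases.

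*A good sketch gives progress.* Let $R^2=2n\mu/(1-\gamma)$. Since $x_is_i\ge(1-\gamma)\mu$,

$$\|g\|^2=\sum_{i=1}^n\frac{(x_is_i-\sigma\mu)^2}{x_is_i}\le\sum_{i=1}^n\Big(x_is_i+\frac{\mu^2}{x_is_i}\Big)\le\frac{2n\mu}{1-\gamma}.\tag{15}$$

If $W$ is good, Lemma 2 with $h=g$ gives $\|e\|\le\alpha_0R\le R$. As $x_is_i\le n\mu\le R^2$, it follows that

$$|v_i|=\sqrt{x_is_i}\,|e_i|\le\alpha_0R^2.$$

The two vectors on the left of eqn. (11) are orthogonal, so

$$|\Delta x_i\Delta s_i|\le\tfrac12\big(\|D^{-1}\Delta x\|^2+\|D\Delta s\|^2\big)=\tfrac12\|g+e\|^2\le2R^2.$$

The left-hand side of eqn. (12) is therefore at most $3\alpha_0R^2=\theta\mu$. By Lemma 3, the step $\alpha_0$ is admissible, and the iteration multiplies $\mu$ by at most $1-\theta\alpha_0$.

*Half of the sketches are good.* Each sketch is independent of the current iterate, so the expected number of bad sketches in the first $K$ iterations is at most $\delta K$. By Markov's inequality, with probability at least $1-2\delta$ there are at most $K/2$ of them. In that event, either the algorithm has already stopped, or after $K$ iterations

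$$\mu\le(1-\theta\alpha_0)^{K/2}\mu_0\le\epsilon\mu_0.\qquad\blacksquare$$

## 5 Infeasible IPM

We now allow nonzero residuals $r_p=Ax-b$ and $r_d=A^\top y+s-c$. Write $r=(r_p,r_d)$, with initial value $r^0$. The neighborhood becomes

$$\mathcal N(\gamma)=\big\{(x,y,s):\ x,s>0,\ \ x\circ s\in\mathcal C,\ \ \mu_0\|r\|\le\mu\|r^0\|\big\}.$$

> **Algorithm 3** (Infeasible IPM). Run Algorithm 2 with this neighborhood and with
>
> $$p=Bg-r_p-AD^2r_d,\qquad\Delta s=-r_d-A^\top\Delta y.\tag{16}$$
>
> The formulas for $g$, $e$, $v$, and $\Delta x$ are unchanged.

We assume, as in [4, Section 5 and Appendix A.1], that the starting point lies in $\mathcal N(\gamma)$ and that some optimal solution $(x^*,y^*,s^*)$ of eqn. (1) satisfies

$$x^0\ge x^*,\qquad s^0\ge s^*,\qquad s^0\ge|c-A^\top y^0|.\tag{17}$$

**Theorem 4.** *Fix $\gamma,\sigma\in(0,1)$ and let $0<\epsilon\le1$. Run Algorithm 3 from such a point, with sketches as in Theorem 1 and a suitable $t=O(\log n)$. With probability at least $1-2\delta\ge0.9$, it reaches $\mu\le\epsilon\mu_0$ and $\|r\|\le\epsilon\|r^0\|$ within $O(n^2\log(1/\epsilon))$ iterations.*

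Lemmas 2 and 3 apply as they stand. The main change is that $R^2$ is now of order $n^2\mu$ rather than $n\mu$. Appendix A gives the proof and compares the line search with the two-stage form in [4].

## 6 Extensions

First, [4] specifies its sketch through the guarantee that, for each fixed matrix $Z$ with $n$ columns,

$$\|ZWW^\top Z^\top-ZZ^\top\|\le\frac\zeta4\Big(\|Z\|^2+\frac{\|Z\|_F^2}{m}\Big)$$

with probability at least $1-\delta'$. Our theorems cover every distribution with this property, sparse or not, with $\delta=2\delta'$. For $\zeta=1/2$, the choice $Z=(BB^\top)^{-1/2}B$ gives the first condition in eqn. (3). The choice $Z=I_n$ gives $\|W\|^2\le1+(1+n)/8\le3n$.

Second, because $\delta$ may be constant, one can avoid matrix concentration altogether at the price of a wider sketch. Let each row of $W$ independently contain a single random sign in a uniformly random column, so that $\|W\|_F^2=n$. We recall the second-moment argument of [10, 12]. Let $Z_i$ be the columns of $Z=(BB^\top)^{-1/2}B$, so that $\sum_i\|Z_i\|^2=m$. Then

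$$ZWW^\top Z^\top-I=\sum_{i<j}(WW^\top)_{ij}\,(Z_iZ_j^\top+Z_jZ_i^\top).$$

The coefficients are uncorrelated, with mean zero and variance $1/w$. The expected squared Frobenius norm is therefore at most $\frac4w\sum_{i<j}\|Z_i\|^2\|Z_j\|^2\le 2m^2/w$. By Markov's inequality, $w=640m^2$ gives failure probability $1/20$.

## 7 Conclusions and Open Problems

Both convergence theorems of [4] follow from a geometric bound on the correction vector and the convexity of the cone $\mathcal C$. The argument also shows that the size of the sketch need not depend on $n$ or $\epsilon$.

Our proof uses the correction through eqn. (6), so it does not settle the question raised in [4] of whether the long-step method converges without it. It would also be interesting to know whether $o(\log n)$ solver steps per iteration can suffice.

## Appendix A Convergence analysis of Algorithm 3

**Proof of Theorem 4.** Set $\alpha_0=\theta(1-\gamma)/(360n^2)$, and define $t$ and $K$ from this $\alpha_0$ as in eqn. (14). Eqns. (10), (11), and (15) remain valid.

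Applying $B$ to eqn. (11) and using eqns. (6) and (16) gives $A\Delta x=-r_p$. Also $A^\top\Delta y+\Delta s=-r_d$. A step of length $\alpha$ thus multiplies $r$ by $1-\alpha$, whether the sketch is good or bad. Since the iterates stay in $\mathcal N(\gamma)$, each of them satisfies

$$r=\eta r^0\quad\text{for some }\eta\in[0,1]\text{ with }\eta\mu_0\le\mu.$$

(If $r^0=0$, take $\eta=0$.)

*Bounding the residual terms.* The point $(\bar x,\bar y,\bar s)=\eta(x^0,y^0,s^0)+(1-\eta)(x^*,y^*,s^*)$ also has residual $\eta r^0$. Hence $x-\bar x\in\ker A$ is orthogonal to $s-\bar s\in\operatorname{range}A^\top$.

By eqn. (17), $\eta x^0\le\bar x\le x^0$ and $\eta s^0\le\bar s\le s^0$. For each $i$, complementary slackness gives $\bar x_i=\eta x_i^0$ or $\bar s_i=\eta s_i^0$, so $\bar x_i\bar s_i\le\eta x_i^0s_i^0$. Therefore

$$\eta\,(s^\top x^0+x^\top s^0)\le s^\top\bar x+x^\top\bar s=x^\top s+\bar x^\top\bar s\le n\mu+\eta n\mu_0\le2n\mu.\tag{18}$$

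Let $a=\eta D^{-1}(x^0-x^*)$, so that $Ba=r_p$. By eqn. (17), $0\le x^0-x^*\le x^0$ and $|r_d|\le2\eta s^0$. Write $D^{-1}=(XS)^{-1/2}S$ and $D=(XS)^{-1/2}X$, and bound Euclidean norms by $\ell_1$ norms. Eqn. (18) then gives

$$\|a\|+\|Dr_d\|\le\frac{\eta\,(s^\top x^0+2x^\top s^0)}{\sqrt{(1-\gamma)\mu}}\le4n\sqrt{\frac{\mu}{1-\gamma}}.$$

Together with eqn. (15), this yields

$$\|g\|+\|a\|+\|Dr_d\|\le R,\qquad\text{where now}\quad R=6n\sqrt{\frac{\mu}{1-\gamma}}.$$

*A good sketch gives progress.* By eqn. (16), $p=Bh$ with $h=g-a-Dr_d$, and $\|h\|\le R$. If $W$ is good, Lemma 2 gives $\|e\|\le\alpha_0R$, and so $\|v\|_\infty\le\alpha_0R^2$ as before.

By eqn. (6), the vector $u=h+e-B^\top\Delta y$ lies in $\ker B$. Thus $u$ and $B^\top\Delta y$ are orthogonal, and each has norm at most $\|h+e\|\le2R$. By eqns. (11) and (16),

$$D^{-1}\Delta x=-u-a,\qquad D\Delta s=-B^\top\Delta y-Dr_d.$$

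Both vectors have norm at most $3R$, so $\|\Delta x\circ\Delta s\|_\infty\le9R^2$. The left-hand side of eqn. (12) is at most $10\alpha_0R^2=\theta\mu$, and Lemma 3 applies. Its lower bound $\mu(\alpha)\ge(1-\alpha)\mu$ preserves the residual condition in $\mathcal N(\gamma)$. Hence $\alpha_0$ is admissible, and the iteration multiplies $\mu$ by at most $1-\theta\alpha_0$.

*Final bound.* Counting good sketches as in the proof of Theorem 1, we reach $\mu\le\epsilon\mu_0$ within $K=O(n^2\log(1/\epsilon))$ iterations with probability at least $1-2\delta$. The residual condition then gives $\|r\|\le\epsilon\|r^0\|$. $\blacksquare$

**The two-stage line search.** Here $\mu(\alpha)$ is quadratic, but for a good sketch our line search still agrees with that of [4]. By eqn. (13), each of the conditions $x_i(\alpha)s_i(\alpha)\ge(1-\gamma)\mu(\alpha)$ and $\mu(\alpha)\ge(1-\alpha)\eta\mu_0$ has the form

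$$(1-\alpha)\beta_0+\alpha\beta_1+\alpha^2\beta_2\ge0.$$

We have $\beta_0\ge0$ because the iterate is in $\mathcal N(\gamma)$, and $\beta_1\ge0$ because $\tau(0)\in\mathcal C$. After division by $\alpha^2$, the left-hand side is nonincreasing on $(0,1]$. The positivity conditions are linear in $\alpha$. The admissible steps therefore form an interval, and the two searches coincide. With the choice $\delta\le0.1/K$ made in [4], all $K$ sketches are good with probability at least $0.9$, so the theorem as stated there follows as well.
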